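\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Heff}{H^{\rm eff}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\wF}{\widetilde F}

\title{Homogenization of Hamilton--Jacobi equations in randomly evolving media. Limit law of the error.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider first order convex Hamilton--Jacobi equations that oscillate periodically in space and are stationary and mixing in time. In every dimension and for every Lipschitz initial function, we show that the homogenization error is $O(\sqrt\eps)$ in the uniform norm, and that the error divided by $\sqrt\eps$ converges in law. The limit is a Gaussian field evaluated at the gradient of the homogenized solution. At a shock it is a minimum of Gaussian variables. Neither smoothness nor strict convexity of the Hamiltonian is required. The results cover oscillating fronts, the G-equation and the inviscid KPZ equation with spatially periodic, white in time forcing.
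\end{abstract}

\section{Introduction}

This article is concerned with the fluctuations, as $\eps\to0$, of the solutions to the equations
\begin{equation}\label{eq:HJ}
\partial_t u^\eps+H\Big(\frac x\eps,\frac t\eps,\nabla u^\eps\Big)=(\partial_sV)\Big(\frac x\eps,\frac t\eps\Big),\qquad u^\eps(x,0)=g(x),
\end{equation}
posed in $\R^d\times(0,T]$. The Hamiltonian $H(\xi,s,p)$ is convex in $p$. Both $H$ and the forcing $\partial_sV(\xi,s)$ are periodic in $\xi$ and are stationary random functions of $s$. The forcing may vanish, and it may be white in time.

Such equations describe growing interfaces. The choice $H=a(\xi,s)|p|$ corresponds to a front with normal velocity $a$, and $H=|p|+c(\xi,s)\cdot p$ to the G-equation of turbulent combustion. If $H=H(p)$ and the forcing is white in time, then \eqref{eq:HJ} is the inviscid KPZ equation, which for quadratic $H$ is the integrated form of the randomly forced Burgers equation, see \cite{EKMS,BK}.

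Stochastic homogenization of convex Hamilton--Jacobi equations goes back to \cite{Sou,RT}. Time dependent media were treated in \cite{Sch} for superlinear Hamiltonians and in \cite{See} for white in time forcing. For $H=a(\xi,s)|p|$, with $a$ periodic in space and stationary in time, homogenization was proved in \cite{JST}, without a rate. In all these works $u^\eps$ converges to the solution of a deterministic problem
\begin{equation}\label{eq:hom}
\partial_tu^0+\Heff(\nabla u^0)=0,\qquad u^0(x,0)=g(x).
\end{equation}
In periodic media the optimal error bound $O(\eps)$ was obtained in \cite{TY}, after the nearly optimal bound of \cite{Coo}. It was extended in \cite{Ng} to superlinear Hamiltonians that are also periodic in time. Algebraic rates in static random media were found in \cite{ACS}. Recently Guo, Jing, Tran and Zhang \cite{GJTZ} considered superlinear Hamiltonians that are stationary in space and have unit range of dependence in time. They bounded the error by $\eps^{1/2}$ times a slowly varying factor and conjectured that the exponent is optimal.

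\medskip

Much less is known about the law of the error. Rezakhanlou \cite{Rez} proved a central limit theorem for a class of time independent examples, in particular for a quadratic Hamiltonian with a random potential in dimension one. For the viscous KPZ equation on a torus, Gu and Komorowski \cite{GK} established Gaussian fluctuations by means of the Hopf--Cole transform. For the inviscid equation the fluctuation problem is described as widely open in \cite{GJTZ}, see also \cite{BK}. We are not aware of a limit law for \eqref{eq:HJ} with general data, even when the medium is periodic in space. The purpose of this article is to solve the problem for spatially periodic media. Periodicity is essential for us: we say nothing about media that are mixing in space, where KPZ scaling is expected.

\medskip

We follow the approach that Kleptsyna, Piatnitski and Popier developed for linear equations, parabolic in \cite{KPP15} and nonlocal in \cite{KPP26}. They first average out the spatial oscillations and keep the randomness. This leaves a spatially homogeneous equation with a random coefficient $\Theta(s)$. They then prove an invariance principle for the centred time integral $\kappa^\eps$ of $\Theta$, restarting the cell problem in order to use the mixing of the medium. Finally they show that the random part of the error is the linear response of the homogenized equation to $\kappa^\eps$.

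That argument relies on stationary correctors, on exponential loss of memory in the cell problem and on the smoothness of $u^0$. For \eqref{eq:HJ} there is no loss of memory in general, and neither $u^0$ nor $\Heff$ need be differentiable. Each of the three steps therefore needs a different proof.

In the first step we show that the minimal action is within a bounded distance of a convex function, whatever the time dependence of the medium. We use the cutting lemma of Hobby and Rice \cite{HR} and Burago \cite{Bur}, which was brought to Hamilton--Jacobi equations in \cite{Coo,TY}. In \cite{TY,Ng} the pieces of one curve are shifted in time, which is impossible here. We cut two curves simultaneously and shift the pieces only in space. In the second step loss of memory is replaced by almost additivity and a dyadic decomposition. Related central limit theorems are known for quasimorphisms \cite{BH}, for max-plus recursions with loss of memory \cite{Mer} and, by repeated subdivision into blocks, for first passage percolation in thin cylinders \cite{CD}. We need such a theorem uniformly in the momentum $p$. In the third step we differentiate the Hopf--Lax formula with respect to the Hamiltonian.

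\medskip

The hypotheses are collected in Section \ref{s:setup}. In Section \ref{s:gauss} we study the normalized error
\begin{equation}\label{eq:U}
U^\eps=\frac1{\sqrt\eps}\,(u^\eps-u^0).
\end{equation}
We show that its uniform norm has bounded moments and that $U^\eps$ converges in law to $-W(t,\nabla u^0(x,t))$, where $W(t,p)$ is a Gaussian field which is Brownian in $t$ (Theorem \ref{t:main}). Section \ref{s:nongauss} gives the limit at singular points of $u^0$ (Theorem \ref{t:shock}) and a limit law in the shape theorem of \cite{JST} (Theorem \ref{t:front}). In Section \ref{s:nondeg} we characterize degeneracy of $W$ for media with finite range of dependence (Theorem \ref{t:nondeg}). It follows that the periodic inviscid KPZ equation has Gaussian fluctuations of exact order $t^{1/2}$ for every non-zero forcing.

\section{The setup}\label{s:setup}

The random fields $H$ and $V$ are defined on a probability space $(\Omega,\F,\mathbf P)$, and $\|\cdot\|_q$ is the norm in $L^q(\Omega)$. We write $\T^d=\R^d/\Z^d$.
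\begin{itemize}
\item[{\bf H1}] The function $H$ is continuous on $\T^d\times\R\times\R^d$ and convex in $p$, and $V\in C(\R;C^1(\T^d))$. The law of the pair
$\big(H(\cdot,k+\cdot,\cdot),\,V(\cdot,k+\cdot)-V(\cdot,k)\big)$
is the same for all $k\in\Z$.
\end{itemize}

Let $L(\xi,s,v)=\sup_p\,(p\cdot v-H(\xi,s,p))\in(-\infty,+\infty]$. A \emph{path} is an absolutely continuous map $\gamma:[a,b]\to\R^d$. Its displacement is $\Delta\gamma=\gamma(b)-\gamma(a)$, and its action is
$$
\A(\gamma)=\int_a^b\big(L(\gamma,s,\dot\gamma)-\nabla V(\gamma,s)\cdot\dot\gamma\big)\,ds+V(\gamma(b),b)-V(\gamma(a),a).
$$
For smooth $V$ this is the integral of $L+\partial_sV$ along $\gamma$. The action is additive under concatenation. It does not change if $\gamma$ is translated by an integer vector, or if a $C^1$ function of $\xi$ alone is added to $V$. By the solution of \eqref{eq:HJ} we mean the function given by the Lax--Oleinik formula
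\begin{equation}\label{eq:LO}
u^\eps(x,t)=\inf\big\{g(\eps\gamma(0))+\eps\A(\gamma)\ :\ \gamma\text{ is a path on }[0,t/\eps],\ \eps\gamma(t/\eps)=x\big\}.
\end{equation}
Under the usual regularity assumptions this is the viscosity solution. We shall only use \eqref{eq:LO}.

For $k\in\Z$ and $r>0$ put
\begin{align*}
N_k&=\max_{s,s'\in[k,k+1]}\|V(\cdot,s)-V(\cdot,s')\|_{C^1(\T^d)},\\
M_k(r)&=\max\{|H(\xi,s,p)|\ :\ \xi\in\T^d,\ s\in[k,k+1],\ |p|\le r\},\\
K_k&=\sup_{\xi,\xi'\in\R^d}\ \inf\Big\{\Big(\int_k^{k+1}L(\gamma,s,\dot\gamma)\,ds\Big)_+\ :\ \gamma(k)=\xi,\ \gamma(k+1)\in\xi'+\Z^d\Big\}.
\end{align*}
By Tonelli's direct method, the infima over paths that occur in this article are lower semicontinuous in the end points and in $(H,V)$. In particular they are measurable.
\begin{itemize}
\item[{\bf H2}] The variables $N_0$ and $M_0(r+N_0)$, $r>0$, have finite moments of all orders.
\item[{\bf H3}] The variable $K_0$ has finite moments of all orders.
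\end{itemize}
Condition {\bf H3} expresses controllability on the torus. It takes the place of coercivity.

Let $\F_{a,b}$ be the $\sigma$-algebra generated by $H(\cdot,s,\cdot)$ and $V(\cdot,s)-V(\cdot,s')$ with $a\le s,s'\le b$. Denote by $\rho(r)$ the supremum of $\E(YY')$ over centred variables $Y\in L^2(\F_{-\infty,0})$ and $Y'\in L^2(\F_{r,\infty})$ of norm at most one.
\begin{itemize}
\item[{\bf H4}] $\displaystyle\sum_{j\ge0}\rho(2^j)<\infty$.
\item[{\bf H5}] The function $g$ is Lipschitz continuous on $\R^d$.
\end{itemize}
Condition {\bf H4} allows logarithmic decay of $\rho$. It is weaker than the integrability of $\rho$ assumed in \cite{KPP26}.

If $\tau$ is a positive integer, then $u^\eps(x,\tau t)$ solves the problem with data $\tau H(\xi,\tau s,p)$ and $V(\xi,\tau s)$. So it is enough that the hypotheses hold after such a change of the unit of time.

\begin{remark}\label{r:ex}
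With a suitable unit of time, {\bf H2} and {\bf H3} hold in the following examples.
\begin{itemize}
\item[(a)] $V=0$ and $\alpha|p|-C\le H(\xi,s,p)\le M(|p|)$, where $\alpha>0$, $C$ and the increasing function $M$ are deterministic. Indeed, $L\le C$ for $|v|\le\alpha$, and straight segments give {\bf H3}. This includes the fronts of \cite{JST}.
\item[(b)] $H=H(p)$ is deterministic, coercive and of polynomial growth, and $V$ is a finite sum $\sum_iV_i(\xi)\beta_i(s)$, with deterministic $V_i\in C^1(\T^d)$ and independent Brownian motions $\beta_i$. Straight segments again give {\bf H3}.
\item[(c)] $V=0$ and $H=|p|+c(\xi,s)\cdot p$, where ${\rm div}_\xi\,c=0$, and $|c|$ and $|\nabla_\xi c|$ are bounded by a deterministic constant $\lambda$. This Hamiltonian need not be coercive. Condition {\bf H3} is checked in the Appendix.
\end{itemize}
\end{remark}

\section{The Gaussian limit}\label{s:gauss}

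For integers $m\le n$ we introduce the convex, $\F_{m,n}$-measurable function
\begin{equation}\label{eq:F}
F_{m,n}(p)=\sup\big\{p\cdot\Delta\gamma-\A(\gamma)\ :\ \gamma\text{ is a path on }[m,n]\big\}.
\end{equation}
In other words, $F_{m,n}(p)=-\min_\xi\chi(\xi,n)$, where $\chi$ solves the cell problem restarted at time $m$:
$$
\partial_s\chi+H(\xi,s,p+\nabla\chi)=\partial_sV,\qquad\chi(\cdot,m)=0.
$$
This quantity plays the role of $\int_m^n\Theta(s)\,ds$ in \cite{KPP26}.

\begin{theorem}\label{t:main}
Let {\bf H1}--{\bf H5} hold. Then the limits
$$
\Heff(p)=\lim_{n\to\infty}\frac1n\E F_{0,n}(p),\qquad
\mathcal C(p,p')=\lim_{n\to\infty}\frac1n{\rm Cov}\big(F_{0,n}(p),F_{0,n}(p')\big)
$$
exist, $\Heff$ is convex, and there is a continuous centred Gaussian field $W$ on $[0,\infty)\times\R^d$ with
$$
\E\,W(t,p)W(t',p')=\min(t,t')\,\mathcal C(p,p').
$$
If $u^0$ is the viscosity solution of \eqref{eq:hom}, then for every $q\in[1,\infty)$:
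\begin{itemize}
\item there is a constant $C$ such that, for all $\eps\in(0,1]$,
\begin{equation}\label{eq:rate}
\Big\|\sup_{\R^d\times[0,T]}|u^\eps-u^0|\Big\|_q\le C\sqrt\eps;
\end{equation}
\item $U^\eps$ converges in law in $L^q_{\rm loc}(\R^d\times[0,T])$ to
\begin{equation}\label{eq:limit}
v(x,t)=-W\big(t,\nabla u^0(x,t)\big).
\end{equation}
\end{itemize}
\end{theorem}

If $u^0$ and $\Heff$ are smooth, then $\nabla u^0$ is constant along the characteristics. Formula \eqref{eq:limit} is then the solution, by the method of characteristics, of the linear SPDE
$$
dv+\nabla\Heff(\nabla u^0)\cdot\nabla v\,dt=-W(dt,\nabla u^0),\qquad v(x,0)=0.
$$

For the proof we fix $R>\max(1,\Lip g)$ and set $Q=\{p:|p|\le R\}$,
$$
X_k=2+2K_k+N_k+3M_k(R+1+N_k),\qquad X_n^*=\max_{0\le k\le n}X_k.
$$
The variables $X_k$ are identically distributed and $\F_{k,k+1}$-measurable. By {\bf H2} and {\bf H3}, for every finite $q\ge1$,
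\begin{equation}\label{eq:Xstar}
\|X_n^*\|_q\le(n+1)^{1/q}\|X_0\|_q<\infty.
\end{equation}
Constants $C$ may depend on $d$, $q$, $R$, $T$ and the law of the medium.

\subsection{Reduction to a spatially homogeneous problem}

For $\varphi\in C(Q)$ and a function $h$ with $\Lip h<R$ we define
$$
\varphi^*(z)=\max_{p\in Q}\,(p\cdot z-\varphi(p)),\qquad S[\varphi]h(x)=\inf_{z\in\R^d}\{h(x-z)+\varphi^*(z)\}.
$$
Let $|\varphi|_Q=\max_Q|\varphi|$. We shall use four properties of this Hopf--Lax operator.
\begin{itemize}
\item[(S1)] $|S[\varphi]h-S[\psi]h|\le|\varphi-\psi|_Q$, \ $S[0]h=h$ \ and \ $\Lip S[\varphi]h\le\Lip h$.
\item[(S2)] Since $\big|\varphi^*(z)-R|z|\big|\le|\varphi|_Q$, the infimum may be restricted to the ball $|z|\le2|\varphi|_Q/(R-\Lip h)$.
\item[(S3)] $(\delta\varphi)^*(\delta z)=\delta\varphi^*(z)$ for $\delta>0$.
\item[(S4)] If $\varphi$ and $\psi$ are convex, then $S[\varphi+\psi]=S[\psi]S[\varphi]$.
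\end{itemize}
The first three follow from the definition. The last one holds because $(\varphi+\psi)^*$ is the infimal convolution of $\varphi^*$ and $\psi^*$, see \cite[Theorem 16.4]{Roc}.

We extend $n\mapsto F_{0,n}$ to non-integer times by linear interpolation and put
$$
\Phi^\eps(t,p)=\eps F_{0,t/\eps}(p).
$$
This function is convex in $p$. The next statement is deterministic: it uses neither stationarity nor mixing.

\begin{prop}\label{p:red}
For all $x\in\R^d$, $t\ge0$ and $\eps>0$,
$$
\big|u^\eps(x,t)-S[\Phi^\eps(t,\cdot)]g(x)\big|\le6(d^2+d+1)\,\eps X^*_{\lfloor t/\eps\rfloor}.
$$
\end{prop}

We prepare the proof with three lemmata. The first one bounds the cost of removing or inserting a short piece of a path.

\begin{lemma}\label{l:local}
Let $k\in\Z$.
\begin{itemize}
\item[\rm(i)] Every path on a subinterval of $[k,k+1]$ satisfies $(R+1)|\Delta\gamma|-\A(\gamma)\le X_k$.
\item[\rm(ii)] For all $\xi,\xi'$ there is a path on $[k,k+1]$ from $\xi$ to a point of $\xi'+\Z^d$ such that
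\begin{equation}\label{eq:conn}
(R+1)|\Delta\gamma|+\A(\gamma)\le X_k.
\end{equation}
\item[\rm(iii)] For all $\xi$ and $b\in[k,k+1]$ there is a path on $[k,b]$ that ends at $\xi$ and satisfies \eqref{eq:conn}.
\end{itemize}
\end{lemma}
A path as in (ii) will be called a \emph{connector}.

\begin{proof}
Let $r=R+1+N_k$. Consider a path of finite action on $[a,b]\subset[k,k+1]$. Denote its length by $\ell$, and the integral of $L$ along it by $I$. Since $L\ge r|v|-M_k(r)$, we have $r\ell\le I+M_k(r)$. Replacing $V$ by $V-V(\cdot,a)$ we see that $|\A(\gamma)-I|\le N_k(1+\ell)$. Hence
$$
(R+1)\ell-\A(\gamma)\le M_k(r)+N_k,\qquad(R+1)\ell+\A(\gamma)\le2I+M_k(r)+N_k.
$$
The first inequality gives (i). The second gives (ii), because one can choose $\gamma$ with $I\le K_k+1$.

The subdifferential $\partial_pH(\xi,s,0)$ is a bounded set-valued map on $\R^d\times[k,k+1]$, with closed graph and non-empty convex values. Therefore the inclusion $\dot\gamma\in\partial_pH(\gamma,s,0)$ can be solved from any point, forward and backward in time \cite[Chapter 2, Section 1]{AC}. Along a solution $L=-H(\gamma,s,0)$, so that $I\le M_k(r)$. This gives (iii).
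\end{proof}

\begin{lemma}\label{l:add}
For integers $l<m<n$ and $|p|\le R+1$,
\begin{gather}
0\le F_{l,m}(p)+F_{m,n}(p)-F_{l,n}(p)\le2\min(X_{m-1},X_m),\label{eq:add}\\
|F_{m,n}(p)|\le X_m+\dots+X_{n-1}.\label{eq:bound}
\end{gather}
The Lipschitz constant of $F_{m,n}$ on $Q$ is at most $2(X_m+\dots+X_{n-1})$.
\end{lemma}

\begin{proof}
The first inequality in \eqref{eq:add} is obtained by cutting a path at time $m$. For the second, take paths $\gamma$ on $[l,m]$ and $\gamma'$ on $[m,n]$ of finite action. Follow $\gamma$, then a connector from $\gamma(m)$ to $\gamma'(m+1)+j$ with $j\in\Z^d$, and then $\gamma'+j$. By Lemma \ref{l:local}, the removal of $\gamma'|_{[m,m+1]}$ and the insertion of the connector each decrease the total value of $p\cdot\Delta-\A$ by at most $X_m$. Using the interval $[m-1,m]$ instead gives the bound $2X_{m-1}$.

The upper bound in \eqref{eq:bound} follows from Lemma \ref{l:local}(i), and the lower bound by concatenating connectors. The last assertion follows from \eqref{eq:bound} and convexity.
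\end{proof}

We now introduce the minimal action with a relaxed constraint on the displacement:
$$
f_n(z)=\inf\big\{\A(\gamma)+R|z-\Delta\gamma|\ :\ \gamma\text{ is a path on }[0,n]\big\}.
$$
This function is finite and $R$-Lipschitz. Its Legendre transform equals $F_{0,n}$ on $Q$ and $+\infty$ outside $Q$. Therefore $F_{0,n}^*$ is the convex envelope of $f_n$.

\begin{lemma}\label{l:conv}
For every $n\ge0$ we have $0\le f_n-F^*_{0,n}\le6d(d+1)X_n^*$ on $\R^d$.
\end{lemma}

\begin{proof}
For $n=0$ both functions equal $R|z|$. Let $n\ge1$ and $\theta=3(d+1)X^*_n$. We claim that
\begin{equation}\label{eq:mid}
f_n\Big(\frac{z_0+z_1}2\Big)\le\frac{f_n(z_0)+f_n(z_1)}2+\theta\qquad\text{for all }z_0,z_1.
\end{equation}

Let $\gamma_0,\gamma_1$ be paths on $[0,n]$ of finite action. The function
$$
G(s)=\big(\gamma_1(s)-\gamma_0(s),\ \A(\gamma_1|_{[0,s]})-\A(\gamma_0|_{[0,s]})\big)\in\R^{d+1}
$$
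is continuous. Given a unit vector $e\in\R^{d+2}$, put $s_0=0$, $s_j=n(e_1^2+\dots+e_j^2)$ and
$$
\Psi(e)=\sum_{j=1}^{d+2}{\rm sign}(e_j)\big(G(s_j)-G(s_{j-1})\big).
$$
The map $\Psi$ from the sphere $\mathbb S^{d+1}$ to $\R^{d+1}$ is continuous and odd. By the Borsuk--Ulam theorem it vanishes at some $e$. For this $e$, consider the broken path that follows $\gamma_1$ on $[s_{j-1},s_j]$ if $e_j>0$, and follows $\gamma_0$ there if $e_j<0$. The equality $\Psi(e)=0$ says that the displacements and the actions of its pieces add up, respectively, to
$$
\bar z=\tfrac12(\Delta\gamma_0+\Delta\gamma_1),\qquad\bar\A=\tfrac12\big(\A(\gamma_0)+\A(\gamma_1)\big).
$$

For every $s_j\in(0,n)$ remove the part of the broken path that lies over $[\lfloor s_j\rfloor,\lfloor s_j\rfloor+1]$. At most $d+1$ unit intervals are affected. The removed part consists of at most $2(d+1)$ pieces of $\gamma_0$ and $\gamma_1$, and Lemma \ref{l:local}(i) applies to each of them. Over each remaining maximal time interval the broken path coincides with one of $\gamma_0$, $\gamma_1$. Going from left to right, we fill the gaps with connectors and translate the remaining pieces by integer vectors. We obtain a path $\gamma$ on $[0,n]$ for which, by Lemma \ref{l:local},
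$$
\A(\gamma)+R|\bar z-\Delta\gamma|\le\bar\A+2(d+1)X_n^*+(d+1)X_n^*=\bar\A+\theta.
$$
Thus $f_n(\bar z)\le\bar\A+\theta$. Since $f_n$ is $R$-Lipschitz,
$$
f_n\Big(\frac{z_0+z_1}2\Big)\le\frac12\sum_{i=0,1}\big(\A(\gamma_i)+R|z_i-\Delta\gamma_i|\big)+\theta.
$$
Minimizing over $\gamma_0$ and $\gamma_1$ we obtain \eqref{eq:mid}.

The passage from \eqref{eq:mid} to the convex envelope is classical \cite{HU,NN}. For $\lambda\in[0,1]$ let
$$
\omega(\lambda)=f_n\big((1-\lambda)z_0+\lambda z_1\big)-(1-\lambda)f_n(z_0)-\lambda f_n(z_1).
$$
By \eqref{eq:mid}, $\omega(\lambda)\le\frac12\omega(2\lambda)+\theta$ for $\lambda\le\frac12$, and $\omega(\lambda)\le\frac12\omega(2\lambda-1)+\theta$ for $\lambda\ge\frac12$. Hence $\max\omega\le2\theta$. By induction, $f_n(\sum\lambda_iz_i)\le\sum\lambda_if_n(z_i)+2d\theta$ for convex combinations of $d+1$ points. Such combinations suffice to compute the convex envelope \cite[Corollary 17.1.5]{Roc}. Therefore $f_n\le F_{0,n}^*+2d\theta$.
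\end{proof}

\begin{proof}[Proof of Proposition \ref{p:red}]
Let $n=\lfloor t/\eps\rfloor$ and $w=\inf_z\{g(x-\eps z)+\eps f_n(z)\}$. If $\gamma$ is admissible in \eqref{eq:LO}, then Lemma \ref{l:local}(i) on $[n,t/\eps]$ gives
$$
f_n(\Delta\gamma)\le\A(\gamma|_{[0,n]})+R|\gamma(t/\eps)-\gamma(n)|\le\A(\gamma)+X_n.
$$
Since $\eps\gamma(0)=x-\eps\Delta\gamma$, this implies $w\le u^\eps(x,t)+\eps X_n$.

Conversely, let $\gamma$ be a path on $[0,n]$ of finite action. Let $\eta$ be a path on $[n,t/\eps]$ that ends at $x/\eps$ and satisfies \eqref{eq:conn}. Replace $\gamma$ on $[n-1,n]$ by a connector from $\gamma(n-1)$ to a point $\eta(n)+j$, translate the result by $-j$, and append $\eta$. If $n=0$, just take $\eta$. The new path $\hat\gamma$ is admissible in \eqref{eq:LO}, and
$$
\A(\hat\gamma)+R|\Delta\hat\gamma-\Delta\gamma|\le\A(\gamma)+3X_n^*.
$$
As $\Lip g<R$, for every $z$ we get
$$
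u^\eps(x,t)\le g(x-\eps z)+\eps\big(\A(\gamma)+R|z-\Delta\gamma|\big)+3\eps X_n^*.
$$
Hence $|u^\eps(x,t)-w|\le3\eps X_n^*$.

By Lemma \ref{l:conv} and (S3), $|w-S[\eps F_{0,n}]g(x)|\le6d(d+1)\eps X_n^*$. Finally, Lemma \ref{l:add} gives $|\Phi^\eps(t,\cdot)-\eps F_{0,n}|_Q\le3\eps X_n$, and we conclude by (S1).
\end{proof}

\subsection{Convergence of $\kappa^\eps$}

Let $p\in Q$. By \eqref{eq:add} and stationarity, the sequence $\E F_{0,n}(p)$ is subadditive, and the sequence $\E F_{0,n}(p)-2\E X_0$ is superadditive. So the limit $\Heff(p)$ exists, and
\begin{equation}\label{eq:mean}
0\le\E F_{0,n}(p)-n\Heff(p)\le2\E X_0.
\end{equation}
Since $R$ can be taken arbitrarily large, $\Heff$ is a finite convex function on $\R^d$. We set
$$
\kappa^\eps(t,p)=\frac1{\sqrt\eps}\big(\Phi^\eps(t,p)-t\Heff(p)\big).
$$

\begin{prop}\label{p:clt}
The limit $\mathcal C$ and the field $W$ of Theorem \ref{t:main} exist, and $\kappa^\eps$ converges in law to $W$ in $C([0,T]\times Q)$. Every moment of $\max_{[0,T]\times Q}|\kappa^\eps|$ is bounded uniformly in $\eps\in(0,1]$.
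\end{prop}

We need a moment inequality that is well known \cite{Ibr,Shao}. It matters here that the constant does not depend on the length of the blocks, so a proof is included in the Appendix.

\begin{lemma}\label{l:mom}
For every integer $q\ge2$ there is $C$ with the following property. If $m,l\ge1$ are integers and $\zeta_i$ are centred $\F_{im,(i+1)m}$-measurable variables, then
$$
\|\zeta_0+\dots+\zeta_{l-1}\|_q\le C\sqrt l\,\max_i\|\zeta_i\|_q.
$$
\end{lemma}

Write $\wF_{m,n}=F_{m,n}-\E F_{m,n}$. If $[0,n]$ is divided into blocks of length $m$, then \eqref{eq:add} only bounds the total defect of additivity by a quantity of order $n/m$. The next lemma shows that its fluctuations are much smaller.

\begin{lemma}\label{l:block}
Let $m=2^J\le n$ with an integer $J\ge0$, and let $l=\lfloor n/m\rfloor$. For $p\in Q$ and every integer $q\ge2$,
\begin{equation}\label{eq:block}
\Big\|\wF_{0,n}(p)-\sum_{i=0}^{l-1}\wF_{im,(i+1)m}(p)-\wF_{lm,n}(p)\Big\|_q\le C\sqrt{n/m}.
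\end{equation}
\end{lemma}

\begin{proof}
For $j\ge1$ and a dyadic interval $[a,b]=[i2^j,(i+1)2^j]$ with midpoint $c$, put
$$
D_{j,i}=F_{a,b}(p)-F_{a,c}(p)-F_{c,b}(p).
$$
This variable is $\F_{a,b}$-measurable, and $\|D_{j,i}\|_q\le2\|X_0\|_q$ by \eqref{eq:add}.

The binary expansion of $l$ divides $[0,lm]$ into at most $1+\log_2l$ dyadic intervals of decreasing lengths. Every dyadic subinterval of $[0,n]$ of length at least $m$ lies in one of them. Bisecting these intervals down to the length $m$, we find
$$
F_{0,n}(p)-\sum_{i=0}^{l-1}F_{im,(i+1)m}(p)-F_{lm,n}(p)=\sum_{j>J}\ \sum_{0\le i<\lfloor n2^{-j}\rfloor}D_{j,i}+D'.
$$
Here $D'$ comes from joining the maximal intervals to each other and to $[lm,n]$. By \eqref{eq:add}, $\|D'\|_q\le C(1+\log_2l)\le C\sqrt{n/m}$. After centring, the inner sum has norm at most $C\sqrt{n2^{-j}}$, by Lemma \ref{l:mom}. Summation over $j>J$ gives \eqref{eq:block}.
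\end{proof}

\begin{lemma}\label{l:incr}
For $p,p'\in Q$, integers $0\le n'<n$ and every integer $q\ge2$,
\begin{align}
\|\wF_{0,n}(p)-\wF_{0,n'}(p)\|_q&\le C\sqrt{n-n'},\label{eq:inct}\\
\|\wF_{0,n}(p)-\wF_{0,n}(p')\|_q&\le C\sqrt{n|p-p'|}.\label{eq:incp}
\end{align}
\end{lemma}

\begin{proof}
Lemmata \ref{l:mom} and \ref{l:block} with $m=1$ give $\|\wF_{0,n}(p)\|_q\le C\sqrt n$. Together with \eqref{eq:add} and stationarity, this proves \eqref{eq:inct}. It also proves \eqref{eq:incp} if $h=|p-p'|\ge1$.

Let $0<h<1$. By Lemma \ref{l:add}, $\|\wF_{a,b}(p)-\wF_{a,b}(p')\|_q\le C(b-a)h$ for all integers $a\le b$. This suffices if $nh\le1$. Otherwise choose $m=2^J$ with $\frac12<mh\le1$. Apply \eqref{eq:block} at $p$ and at $p'$, and apply Lemma \ref{l:mom} to the differences of the block terms. The left-hand side of \eqref{eq:incp} is then at most $C\sqrt{n/m}\,(1+mh)\le C\sqrt{nh}$.
\end{proof}

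\begin{proof}[Proof of Proposition \ref{p:clt}]
By \eqref{eq:mean}, $|\E\kappa^\eps|\le C\sqrt\eps$. We may therefore work with $\tilde\kappa^\eps=\kappa^\eps-\E\kappa^\eps$. This field vanishes at $t=0$. Lemma \ref{l:incr} and linear interpolation give
$$
\|\tilde\kappa^\eps(t,p)-\tilde\kappa^\eps(t',p')\|_q\le C\big(|t-t'|+|p-p'|\big)^{1/2}
$$
on $[0,T]\times Q$. Kolmogorov's criterion with any $q>2(d+1)$ yields tightness and the moment bounds.

To identify the limit we use Ibragimov's theorem \cite{Ibr}. It concerns a centred, square integrable, strictly stationary sequence whose maximal correlation coefficients are summable along the lags $2^j$. If $\Sigma_l$ are its partial sums, then $l^{-1}\E\Sigma_l^2$ has a limit $\sigma^2\ge0$, and $\Sigma_l/\sqrt l$ converges in law to $\mathcal N(0,\sigma^2)$.

Fix finitely many $p_j\in Q$ and $c_j\in\R$. For $m=2^J$ put
$$
Y_n=\frac1{\sqrt n}\sum_jc_j\wF_{0,n}(p_j),\qquad
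Y_{n,m}=\frac1{\sqrt n}\sum_{0\le i<\lfloor n/m\rfloor}\ \sum_jc_j\wF_{im,(i+1)m}(p_j).
$$
The block sequence is stationary, and its maximal correlation at lag $r$ is at most $\rho(r-1)$. So, as $n\to\infty$, $\|Y_{n,m}\|_2$ tends to some $\sigma_m$, and $Y_{n,m}$ converges in law to $\mathcal N(0,\sigma_m^2)$. By Lemma \ref{l:block},
$$
\limsup_{n\to\infty}\|Y_n-Y_{n,m}\|_2\le Cm^{-1/2}.
$$
Letting $m\to\infty$, we conclude that $\sigma_m$ has a limit $\sigma$, that $\|Y_n\|_2\to\sigma$, and that $Y_n$ converges in law to $\mathcal N(0,\sigma^2)$. By polarization $\mathcal C$ exists, and the vector $(n^{-1/2}\wF_{0,n}(p_j))_j$ is asymptotically Gaussian with covariance $\mathcal C$.

Now let $0=t_0<t_1<\dots<t_k\le T$, $n_i=\lfloor t_i/\eps\rfloor$ and $r=\lceil\eps^{-1/2}\rceil$. By \eqref{eq:add} and \eqref{eq:inct}, for small $\eps$,
$$
\big\|\tilde\kappa^\eps(t_i,p_j)-\tilde\kappa^\eps(t_{i-1},p_j)-\sqrt\eps\,\wF_{n_{i-1}+r,\,n_i}(p_j)\big\|_2\le C\eps^{1/4}.
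$$
The $k$ vectors $(\sqrt\eps\,\wF_{n_{i-1}+r,\,n_i}(p_j))_j$ depend on time intervals separated by gaps of length $r$. Their joint characteristic function therefore differs from the product of the individual ones by $O(k\rho(r))$, which tends to zero. Thus the increments are asymptotically independent and Gaussian, with covariances $(t_i-t_{i-1})\mathcal C$. Every limit point of $\tilde\kappa^\eps$ is a continuous field with the law of $W$. Since $R$ and $T$ are arbitrary, $W$ has a continuous version on $[0,\infty)\times\R^d$.
\end{proof}

\subsection{Linearization of the Hopf--Lax formula}

Let $L^{\rm eff}$ be the Legendre transform of $\Heff$ on $\R^d$. The viscosity solution of \eqref{eq:hom} is given by the Hopf--Lax formula \cite{BE}:
\begin{equation}\label{eq:HL}
u^0(x,t)=\min_y\Big\{g(y)+tL^{\rm eff}\Big(\frac{x-y}t\Big)\Big\}=S[t\Heff]g(x).
\end{equation}
For the second equality, note that restricting a convex function to $Q$ replaces its Legendre transform by the infimal convolution with $R|\cdot|$, and that $g$ is invariant under this convolution. By (S1), $u^0$ is Lipschitz in $(x,t)$.

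Suppose that $t>0$ and that $u^0$ is \emph{directionally differentiable} at $(x,t)$. This means that
$$
\Lambda_\delta(w,s)=\frac{u^0(x+\delta w,t+\delta s)-u^0(x,t)}\delta
$$
has a limit $\Lambda(w,s)$ as $\delta\downarrow0$, for all $(w,s)$. By the Lipschitz bound the convergence is locally uniform. For $b\in C(Q)$ and $\mu>0$ define
\begin{equation}\label{eq:Z}
Z^\mu_{x,t}(b)=\inf_{w\in\R^d}\big\{\Lambda(-w,-\mu)+(\mu\Heff+b)^*(w)\big\}.
\end{equation}

\begin{lemma}\label{l:lin}
Let $\delta_k\to0$ be positive numbers and let $b_k\to b$ in $C(Q)$. Assume that all the functions $t\Heff+\delta_kb_k$ are convex on $Q$. Then the limit $Z_{x,t}(b)=\lim_{\mu\to\infty}Z^\mu_{x,t}(b)$ exists, and
$$
q_k:=\frac{S[t\Heff+\delta_kb_k]g(x)-u^0(x,t)}{\delta_k}\longrightarrow Z_{x,t}(b).
$$
If moreover
\begin{equation}\label{eq:Pi}
\Lambda(w,s)=\min_{p\in\Pi}\big(p\cdot w-s\Heff(p)\big)
\end{equation}
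for a compact set $\Pi\subset Q$, then $Z_{x,t}(b)=-\max_\Pi b$.
\end{lemma}

\begin{proof}
The perturbations $b_k$ need not be convex, so (S4) cannot be applied to them directly. However, each of them becomes convex after adding a large multiple of $\Heff$. Fix $j$ and $\mu\ge t/\delta_j$. Then
$$
\psi=\mu\Heff+b_j=\delta_j^{-1}(t\Heff+\delta_jb_j)+(\mu-t/\delta_j)\Heff
$$
is convex. For large $k$ we have $\mu\delta_k<t$ and
$$
t\Heff+\delta_kb_j=(t-\mu\delta_k)\Heff+\delta_k\psi.
$$
By (S4), (S3) and \eqref{eq:HL},
$$
\frac{S[t\Heff+\delta_kb_j]g(x)-u^0(x,t)}{\delta_k}=\inf_w\big\{\Lambda_{\delta_k}(-w,-\mu)+\psi^*(w)\big\}.
$$
The functions $\Lambda_{\delta_k}(\cdot,-\mu)$ have Lipschitz constant at most $\Lip g$. By (S2) the infimum can be taken over a ball that does not depend on $k$. Hence the right-hand side tends to $Z^\mu_{x,t}(b_j)$. Using (S1) twice, we obtain
$$
\limsup_{k\to\infty}|q_k-Z^\mu_{x,t}(b)|\le2|b-b_j|_Q\qquad\text{for all }\mu\ge t/\delta_j.
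$$
The right-hand side tends to zero as $j\to\infty$. Therefore $q_k$ converges, and $Z^\mu_{x,t}(b)$ tends to the same limit as $\mu\to\infty$.

Assume \eqref{eq:Pi}. Since $\psi$ is convex and continuous on $Q$, we have $\inf_w(\psi^*(w)-p\cdot w)=-\psi(p)$ for $p\in Q$. Thus, for $\mu\ge t/\delta_j$,
$$
Z^\mu_{x,t}(b_j)=\min_{p\in\Pi}\big(\mu\Heff(p)-\psi(p)\big)=-\max_\Pi b_j.
$$
It follows that $|Z_{x,t}(b)+\max_\Pi b|\le2|b-b_j|_Q$ for every $j$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:proof}

For $b\in C([0,T]\times Q)$ put
$$
\mathcal U^\eps[b](x,t)=\frac1{\sqrt\eps}\Big(S\big[t\Heff+\sqrt\eps\,b(t,\cdot)\big]g(x)-u^0(x,t)\Big).
$$
By (S1), the map $\mathcal U^\eps$ is $1$-Lipschitz for the uniform norms, and $|\mathcal U^\eps[b]|\le\max|b|$. Proposition \ref{p:red} and \eqref{eq:Xstar} give, for $q>2$,
\begin{equation}\label{eq:rem}
\Big\|\sup_{\R^d\times[0,T]}\big|U^\eps-\mathcal U^\eps[\kappa^\eps]\big|\Big\|_q\le C\eps^{\frac12-\frac1q}.
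\end{equation}
Together with the moment bounds of Proposition \ref{p:clt}, this proves \eqref{eq:rate}.

Let $\eps_k\to0$. By Proposition \ref{p:clt} and Skorokhod's theorem, there are copies $\hat\kappa_k$ of $\kappa^{\eps_k}$ that converge a.s.\ uniformly to a copy $\hat W$ of $W$. Almost surely the functions $t\Heff+\sqrt{\eps_k}\,\hat\kappa_k(t,\cdot)$ are convex for all $t$ and $k$, because this is true for $\kappa^{\eps_k}$. By Lemma \ref{l:lin}, almost surely
\begin{equation}\label{eq:pointwise}
\mathcal U^{\eps_k}[\hat\kappa_k](x,t)\longrightarrow Z_{x,t}\big(\hat W(t,\cdot)\big)
\end{equation}
simultaneously at all points of $\R^d\times(0,T]$ where $u^0$ is directionally differentiable.

By Rademacher's theorem $u^0$ is differentiable at almost every $(x,t)$. At such a point it satisfies \eqref{eq:hom}, so \eqref{eq:Pi} holds with $\Pi=\{\nabla u^0(x,t)\}$. The limit in \eqref{eq:pointwise} is then $-\hat W(t,\nabla u^0(x,t))$. By dominated convergence, \eqref{eq:pointwise} also holds in $L^q_{\rm loc}$. In view of \eqref{eq:rem}, the theorem is proved. \qed

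\begin{remark}
If the medium is deterministic and periodic in time, then $X_k$ is a constant. Proposition \ref{p:red} and \eqref{eq:mean} give $|u^\eps-u^0|\le C\eps$ for all $x$ and $t$. This extends the estimate of \cite{Ng} to Hamiltonians of linear growth. It also applies to the incompressible G-equation, for which the rate $\eps^{1/3}$ was obtained in \cite{CNS}.
\end{remark}

\section{The non-Gaussian limits}\label{s:nongauss}

Convergence in $L^q_{\rm loc}$ does not see the singular set of $u^0$. On this set several characteristics can compete, and the noise decides between them. Variational formulas for fluctuations of this type appear in dimension one in \cite{Rez,Sep}.

\begin{theorem}\label{t:shock}
Let {\bf H1}--{\bf H5} hold. Then $U^\eps(x,t)$ converges in law to $v(x,t)=Z_{x,t}(W(t,\cdot))$, jointly at any finite set of points of $\R^d\times(0,T]$ where $u^0$ is directionally differentiable. All moments converge as well. At points of differentiability $v$ is given by \eqref{eq:limit}. In the following two cases the convergence holds at every point.
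\begin{itemize}
\item If $g\in C^1(\R^d)$, and $Y(x,t)$ is the set of minimizers in \eqref{eq:HL}, then
$$
v(x,t)=-\max_{y\in Y(x,t)}W(t,\nabla g(y)).
$$
\item If $g$ is convex, and $\partial u^0(x,t)$ is the subdifferential of $u^0(\cdot,t)$ at $x$, then
$$
v(x,t)=-\min_{p\in\partial u^0(x,t)}W(t,p).
$$
\end{itemize}
\end{theorem}

\begin{proof}
The convergence in law follows from \eqref{eq:rem} and \eqref{eq:pointwise}, and the convergence of moments from \eqref{eq:rate}.

Let $g\in C^1$ and $\ell=(\Heff)^*$. We have $u^0(x,t)=\min_z\{g(x-tz)+t\ell(z)\}$, and by (S2) the variable $z$ can be restricted to a fixed ball. The function in braces and its gradient in $(x,t)$ are jointly continuous. By Danskin's theorem \cite{Dan} the minimum is directionally differentiable, and
$$
\Lambda(w,s)=\min_z\big\{p\cdot w-s\,(p\cdot z-\ell(z))\big\},\qquad p=\nabla g(x-tz),
$$
where $z$ runs over the minimizers. For a minimizer, the first order condition gives $p\in\partial\ell(z)$, that is, $p\cdot z-\ell(z)=\Heff(p)$. Since $p$ is interior to $Q$, this also gives $\ell(z)=L^{\rm eff}(z)$. As $\ell\le L^{\rm eff}$ everywhere, the points $x-tz$ are exactly those of $Y(x,t)$. Thus \eqref{eq:Pi} holds with $\Pi=\nabla g(Y(x,t))$.

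Let $g$ be convex, with Legendre transform $g^\star$. The domain of $g^\star$ lies in the interior of $Q$. So, for convex $\varphi\in C(Q)$, \cite[Theorem 16.4]{Roc} gives
$$
S[\varphi]g(x)=\max_{p\in Q}\{p\cdot x-g^\star(p)-\varphi(p)\}.
$$
In particular $u^0$ is convex in $(x,t)$, hence directionally differentiable. The function $J(p)=p\cdot x-g^\star(p)-t\Heff(p)$ is upper semicontinuous, and its set of maximizers is $\partial u^0(x,t)$. In Lemma \ref{l:lin} we now have $q_k=\delta_k^{-1}(\max(J-\delta_kb_k)-\max J)$. If $p_k$ maximizes $J-\delta_kb_k$, then
$$
-\min_{\partial u^0(x,t)}b_k\le q_k\le-b_k(p_k).
$$
All limit points of $p_k$ maximize $J$. Therefore $q_k\to-\min_{\partial u^0(x,t)}b$.
\end{proof}

Suppose that $g\in C^1$ and that two of the variables $W(t,\nabla g(y))$, $y\in Y(x,t)$, are not a.s.\ equal. Then $\E v(x,t)<0$. At such a shock $\E u^\eps-u^0$ is of exact order $\sqrt\eps$, whereas at points of differentiability it is $o(\sqrt\eps)$.

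\medskip

We next consider fronts. Suppose that $V=0$ and that $H$ is positively homogeneous of degree one in $p$, as for $H=a(\xi,s)|p|$ or the G-equation. Then $L$ vanishes on $\partial_pH(\xi,s,0)$ and is infinite elsewhere. The reachable set is
$$
\mathcal R_t=\{\gamma(t)\ :\ \gamma(0)=0,\ \dot\gamma\in\partial_pH(\gamma,s,0)\text{ a.e. on }[0,t]\}.
$$
The function $\Heff$ is the support function of a convex compact set $D$. For $H=a|p|$ it was shown in \cite{JST} that $\mathcal R_t/t$ converges to $D$ in the Hausdorff distance $d_H$. We obtain the limit law of the error.

\begin{theorem}\label{t:front}
Let {\bf H1}--{\bf H4} hold, with $V=0$ and $H$ positively homogeneous of degree one. Then, as $t\to\infty$,
$$
\frac{d_H(\mathcal R_t,tD)}{\sqrt t}\longrightarrow\max_{|p|=1}|W(1,p)|\qquad\text{in law.}
$$
\end{theorem}

\begin{proof}
Let $n=\lfloor t\rfloor\ge1$, and let $\mathcal D_n$ be the set of displacements of all paths of zero action on $[0,n]$. Its support function is $F_{0,n}$, and
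$$
f_n=R\,{\rm dist}(\cdot,\mathcal D_n),\qquad F^*_{0,n}=R\,{\rm dist}(\cdot,{\rm co}\,\mathcal D_n),
$$
where co denotes the convex hull. By Lemma \ref{l:conv}, $d_H(\mathcal D_n,{\rm co}\,\mathcal D_n)\le CX_n^*$.

By Lemma \ref{l:local}(i), a path of zero action moves by at most $X_k$ during $[k,k+1]$. Any such path on $[0,n]$ can be continued up to time $t$. It can also be made to start at the origin, by using a connector on $[0,1]$ and an integer translation afterwards. Hence $d_H(\mathcal R_t,\mathcal D_n)\le3X_n^*$. Finally,
$$
d_H({\rm co}\,\mathcal D_n,nD)=\max_{|p|=1}|F_{0,n}(p)-n\Heff(p)|=\sqrt n\,\max_{|p|=1}|\kappa^{1/n}(1,p)|,
$$
and $d_H(nD,tD)\le C$. It remains to apply Proposition \ref{p:clt} and \eqref{eq:Xstar}.
\end{proof}

\section{Non-degeneracy of the limit}\label{s:nondeg}

The variance $\mathcal C(p,p)$ can vanish, as it does in deterministic media. For media with finite range of dependence, this happens only when almost every realization behaves like a periodic one.

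\begin{theorem}\label{t:nondeg}
Let {\bf H1}--{\bf H4} hold, and assume one of the following:
\begin{itemize}
\item the $\sigma$-algebras $\F_{k,k+1}$, $k\in\Z$, are independent;
\item $\rho(r)=0$ for some $r$, and each of the variables in {\bf H2} and {\bf H3} is bounded.
\end{itemize}
Then $\mathcal C(p,p)=0$ if and only if $\ \sup_n\|F_{0,n}(p)-n\Heff(p)\|_\infty<\infty$.
\end{theorem}

\begin{proof}
The sufficiency is clear. For the necessity, take $R\ge|p|$ and an integer $r\ge1$ with $\rho(r)=0$. We omit the argument $p$. Fix $m,l\ge1$, and put $n=r+l(m+r)$, $a_i=r+i(m+r)$ and $\mathcal G_i=\F_{a_i,a_i+m}$ for $0\le i<l$. The $\sigma$-algebras $\mathcal G_i$ are independent. Their centred $L^2$ spaces are therefore orthogonal, and Bessel's inequality gives
$$
\|\wF_{0,n}\|_2^2\ge\sum_{i=0}^{l-1}\big\|\E(\wF_{0,n}\,|\,\mathcal G_i)\big\|_2^2.
$$
By Lemma \ref{l:add},
$$
\big|F_{0,n}-F_{0,a_i-r}-F_{a_i,a_i+m}-F_{a_i+m+r,n}\big|\le5\sum_kX_k,
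$$
where the sum runs over the $2r$ unit intervals $[k,k+1]$ that make up $[a_i-r,a_i]$ and $[a_i+m,a_i+m+r]$. Under either assumption, $\E(X_k\,|\,\mathcal G_i)$ is bounded by a constant for these $k$. Each of the variables $F_{0,a_i-r}$ and $F_{a_i+m+r,n}$ is independent of $\mathcal G_i$. Hence
$$
\big|\E(\wF_{0,n}\,|\,\mathcal G_i)-\wF_{a_i,a_i+m}\big|\le C_0,
$$
where $C_0$ does not depend on $i$, $l$ or $m$. Letting $l\to\infty$, we obtain
$$
\mathcal C(p,p)\ge\frac1{m+r}\,\E\big(|\wF_{0,m}|-C_0\big)_+^2.
$$
If $\mathcal C(p,p)=0$, then $|\wF_{0,m}|\le C_0$ a.s.\ for every $m$, and \eqref{eq:mean} completes the proof.
\end{proof}

\begin{corollary}
Let $H$ and $V$ be as in Remark \ref{r:ex}(b), and assume that at least one $V_i$ is not identically zero. Let $h$ be the solution of the inviscid KPZ equation
$$
\partial_th+H(\nabla h)=\sum_iV_i(x)\dot\beta_i(t),\qquad h(x,0)=p\cdot x.
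$$
Then for every $p\in\R^d$ we have $\mathcal C(p,p)>0$, and $t^{-1/2}\big(h(0,t)+t\Heff(p)\big)$ converges in law to $\mathcal N(0,\mathcal C(p,p))$ as $t\to\infty$. For this equation the order $\sqrt\eps$ in \eqref{eq:rate} is exact for every Lipschitz function $g$.
\end{corollary}

\begin{proof}
The first assumption of Theorem \ref{t:nondeg} holds. Choose $\xi$ such that $V_i(\xi)\ne0$ for some $i$. The constant path at $\xi$ gives
$$
F_{0,1}(p)\ge\min H-\big(V(\xi,1)-V(\xi,0)\big).
$$
The right-hand side is a non-degenerate Gaussian variable. So $F_{0,1}(p)$ is unbounded, and $\mathcal C(p,p)>0$. The limit law is Theorem \ref{t:shock} at the point $(0,1)$, with $g(x)=p\cdot x$ and $\eps=1/t$. The last assertion holds because the limit \eqref{eq:limit} is not zero.
\end{proof}

\section{Appendix}

It remains to prove Lemma \ref{l:mom} and to check {\bf H3} for the G-equation.

\begin{proof}[Proof of Lemma \ref{l:mom}]
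We use the doubling argument of \cite{Ibr} and induction on $q$. Assume that $\|\zeta_i\|_q\le1$ for all $i$. Let $\sigma_q(l)$ be the supremum of the $L^q$ norms of sums of at most $l$ consecutive terms. Given an integer $r\ge1$, a sum of at most $2l$ consecutive terms can be written as $Y+Y''+Y'$, with the following properties. The sums $Y$ and $Y'$ have at most $l$ terms each, they depend on time intervals at distance at least $r$, and $Y''$ has at most $r$ terms.

For $q=2$ this gives
$$
\sigma_2(2l)\le\sqrt{2(1+\rho(r))}\,\sigma_2(l)+r.
$$
Take $l=2^j$ and $r=2^{\lfloor j/4\rfloor}$. By {\bf H4}, the sequence $2^{-j/2}\sigma_2(2^j)$ is bounded by a constant that depends only on $\rho$.

Let $q\ge3$. The operator $\eta\mapsto\E(\eta\,|\,\F_{k+r,\infty})-\E\eta$ has norm at most $\rho(r)$ on $L^2(\F_{-\infty,k})$ and at most $2$ on $L^\infty(\F_{-\infty,k})$. By the Riesz--Thorin theorem its norm on $L^q(\F_{-\infty,k})$ is at most $2\rho(r)^{2/q}$. Hence
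$$
\E\big(|Y|\,|Y'|^{q-1}\big)\le\sigma_{q-1}(l)^q+2\rho(r)^{2/q}\sigma_q(l)^q,
$$
and the same bound holds with $Y$ and $Y'$ exchanged. Since
$$
|Y+Y'|^q\le|Y|^q+|Y'|^q+2^q\big(|Y||Y'|^{q-1}+|Y|^{q-1}|Y'|\big),
$$
we obtain
$$
\sigma_q(2l)\le\big(2+2^{q+2}\rho(r)^{2/q}\big)^{1/q}\sigma_q(l)+4\sigma_{q-1}(l)+r.
$$
Fix $r$ so large that the coefficient of $\sigma_q(l)$ is less than $\sqrt2$. By the induction hypothesis, $\sigma_{q-1}(l)\le C\sqrt l$. Iteration gives $\sigma_q(2^j)\le C2^{j/2}$, and the lemma follows by monotonicity in $l$.
\end{proof}

\begin{proof}[Proof of {\bf H3} in Remark \ref{r:ex}(c)]
The argument is an elementary form of the volume growth used in \cite{CNS}. A path has zero action if $|\dot\gamma-c(\gamma,s)|\le1$. Let $\Gamma_{a,s}$ be the flow of $c$ from time $a$ to time $s$. It consists of volume preserving homeomorphisms of $\T^d$. Put $h=1/(1+\lambda)$. For $|z|\le h/2$, the path
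$$
\gamma(s)=\Gamma_{a,s}(y)+\frac{s-a}h\,z,\qquad a\le s\le a+h,
$$
satisfies $|\dot\gamma-c(\gamma,s)|\le|z|/h+\lambda|z|\le1$.

Let $A_0=\{\xi\}$, and let $A_{j+1}$ be the closed $h/2$-neighbourhood of $A_j'=\Gamma_{jh,(j+1)h}(A_j)$ in $\T^d$. Every point of $A_j$ can be reached from $\xi$ at time $jh$ with zero action. If $A_{j+1}\ne\T^d$, then by connectedness some point lies at distance exactly $h/4$ from $A_j'$. The open ball of radius $h/4$ around this point is contained in $A_{j+1}\setminus A_j'$. So the volume of $A_j$ increases by a fixed amount at each step, until $A_j=\T^d$. This happens after a number of steps bounded in terms of $d$ and $\lambda$. From then on the whole torus remains reachable, by following the flow. Thus $K_0=0$ for a sufficiently large unit of time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACS} S.~N. Armstrong, P.~Cardaliaguet and P.~E. Souganidis. Error estimates and convergence rates for the stochastic homogenization of Hamilton--Jacobi equations. {\em J. Amer. Math. Soc.}, 27:479--540, 2014.

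\bibitem{AC} J.-P. Aubin and A.~Cellina. {\em Differential Inclusions}. Springer, 1984.

\bibitem{BK} Y.~Bakhtin and K.~Khanin. On global solutions of the random Hamilton--Jacobi equations and the KPZ problem. {\em Nonlinearity}, 31:R93--R121, 2018.

\bibitem{BE} M.~Bardi and L.~C. Evans. On Hopf's formulas for solutions of Hamilton--Jacobi equations. {\em Nonlinear Anal.}, 8:1373--1381, 1984.

\bibitem{BH} M.~Bj\"orklund and T.~Hartnick. Biharmonic functions on groups and limit theorems for quasimorphisms along random walks. {\em Geom. Topol.}, 15:123--143, 2011.

\bibitem{Bur} D.~Burago. Periodic metrics. {\em Adv. Soviet Math.}, 9:205--210, 1992.

\bibitem{CNS} P.~Cardaliaguet, J.~Nolen and P.~E. Souganidis. Homogenization and enhancement for the G-equation. {\em Arch. Ration. Mech. Anal.}, 199:527--561, 2011.

\bibitem{CD} S.~Chatterjee and P.~S. Dey. Central limit theorem for first-passage percolation time across thin cylinders. {\em Probab. Theory Related Fields}, 156:613--663, 2013.

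\bibitem{Coo} W.~Cooperman. A near-optimal rate of periodic homogenization for convex Hamilton--Jacobi equations. arXiv:2110.09430, 2021.

\bibitem{Dan} J.~M. Danskin. The theory of max-min, with applications. {\em SIAM J. Appl. Math.}, 14:641--664, 1966.

\bibitem{EKMS} W.~E, K.~Khanin, A.~Mazel and Ya.~Sinai. Invariant measures for Burgers equation with stochastic forcing. {\em Ann. of Math.}, 151:877--960, 2000.

\bibitem{GK} Y.~Gu and T.~Komorowski. KPZ on torus: Gaussian fluctuations. arXiv:2104.13540, 2021.

\bibitem{GJTZ} X.~Guo, W.~Jing, H.~V. Tran and Y.~P. Zhang. Quantification of ergodicity for Hamilton--Jacobi equations in a dynamic random environment. arXiv:2604.00315, 2026.

\bibitem{HR} C.~R. Hobby and J.~R. Rice. A moment problem in $L_1$ approximation. {\em Proc. Amer. Math. Soc.}, 16:665--670, 1965.

\bibitem{HU} D.~H. Hyers and S.~M. Ulam. Approximately convex functions. {\em Proc. Amer. Math. Soc.}, 3:821--828, 1952.

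\bibitem{Ibr} I.~A. Ibragimov. A note on the central limit theorem for dependent random variables. {\em Theory Probab. Appl.}, 20:135--141, 1975.

\bibitem{JST} W.~Jing, P.~E. Souganidis and H.~V. Tran. Large time average of reachable sets and applications to homogenization of interfaces moving with oscillatory spatio-temporal velocity. {\em Discrete Contin. Dyn. Syst. Ser. S}, 11:915--939, 2018.

\bibitem{KPP15} M.~Kleptsyna, A.~Piatnitski and A.~Popier. Homogenization of random parabolic operators. Diffusion approximation. {\em Stochastic Process. Appl.}, 125:1926--1944, 2015.

\bibitem{KPP26} M.~Kleptsyna, A.~Piatnitski and A.~Popier. Homogenization of nonlocal equations in randomly evolving media. Diffusion approximation. arXiv:2602.09584, 2026.

\bibitem{Mer} G.~Merlet. A central limit theorem for stochastic recursive sequences of topical operators. {\em Ann. Appl. Probab.}, 17:1347--1361, 2007.

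\bibitem{NN} C.~T. Ng and K.~Nikodem. On approximately convex functions. {\em Proc. Amer. Math. Soc.}, 118:103--108, 1993.

\bibitem{Ng} H.~Nguyen-Tien. Optimal convergence rate for homogenization of convex Hamilton--Jacobi equations in the periodic spatial-temporal environment. arXiv:2212.14782.

\bibitem{Rez} F.~Rezakhanlou. Central limit theorem for stochastic Hamilton--Jacobi equations. {\em Comm. Math. Phys.}, 211:413--438, 2000.

\bibitem{RT} F.~Rezakhanlou and J.~E. Tarver. Homogenization for stochastic Hamilton--Jacobi equations. {\em Arch. Ration. Mech. Anal.}, 151:277--309, 2000.

\bibitem{Roc} R.~T. Rockafellar. {\em Convex Analysis}. Princeton University Press, 1970.

\bibitem{Sch} R.~W. Schwab. Stochastic homogenization of Hamilton--Jacobi equations in stationary ergodic spatio-temporal media. {\em Indiana Univ. Math. J.}, 58:537--581, 2009.

\bibitem{See} B.~Seeger. Homogenization of a stochastically forced Hamilton--Jacobi equation. arXiv:1911.08377, 2019.

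\bibitem{Sep} T.~Sepp\"al\"ainen. Diffusive fluctuations for one-dimensional totally asymmetric interacting random dynamics. {\em Comm. Math. Phys.}, 229:141--182, 2002.

\bibitem{Shao} Q.-M. Shao. Maximal inequalities for partial sums of $\rho$-mixing sequences. {\em Ann. Probab.}, 23:948--965, 1995.

\bibitem{Sou} P.~E. Souganidis. Stochastic homogenization of Hamilton--Jacobi equations and some applications. {\em Asymptot. Anal.}, 20:1--11, 1999.

\bibitem{TY} H.~V. Tran and Y.~Yu. Optimal convergence rate for periodic homogenization of convex Hamilton--Jacobi equations. {\em Indiana Univ. Math. J.}, 74:555--573, 2025.

\end{thebibliography}

\end{document}
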